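\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}

\DeclareMathOperator{\ch}{ch}
\newcommand{\sm}{\setminus}

\title{Vertex Cuts of Small Chromatic Number:\\ The Exact Density Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\ell_k$ be the supremum of the numbers $\ell$ such that every sufficiently large graph of average degree less than $2\ell$ has a vertex cut of chromatic number less than $k$. Aubian, Bonamy, Bourneuf, Fontaine and Thomass\'e disproved the conjecture that $\ell_k=k$ by showing that $\ell_k=k/2+o(k)$. We determine $\ell_k$ exactly for all sufficiently large $k$. It is an explicit rational number which differs from $k/2+\sqrt{2k}$ by at most one. We also show that $\ell_k<k$ for every $k\geq 5$.
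\end{abstract}

\section{Introduction}

A {\em vertex cut} of a finite simple graph $G=(V,E)$ is a set $X\subseteq V$ such that $G-X$ is disconnected. It is {\em $k$-colorable} if the subgraph $G[X]$ induced by $X$ is $k$-colorable. A graph with few edges has a vertex cut with few vertices, and one can ask how sparse a graph must be to guarantee a vertex cut which needs few colors. Following \cite{ABBFT}, we write $\ell_k$ for the supremum of all $\ell$ such that, when $n$ is sufficiently large, every graph with $n$ vertices and fewer than $\ell n$ edges has a $(k-1)$-colorable vertex cut.

A graph with fewer than $n-1$ edges is disconnected, and so $\ell_1=1$. Chen and Yu~\cite{CY} confirmed a conjecture of Caro by proving that every graph with fewer than $2n-3$ edges has an independent vertex cut. This is best possible and gives $\ell_2=2$. Kaneko (see \cite{NVV}), and later Chernyshev, Rauch and Rautenbach~\cite{CRR}, conjectured that every graph with fewer than $3n-6$ edges has a vertex cut which induces a forest. This would imply that $\ell_3=3$. Partial results on forest cuts and bipartite cuts can be found in \cite{Bog,Bot,CRR}.

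These cases suggested that $\ell_k=k$ for all $k$, see \cite{ABBFT,Bog}. Aubian, Bonamy, Bourneuf, Fontaine and Thomass\'e~\cite{ABBFT} showed that this is far from the truth. The neighborhood of a vertex of degree less than $k$ is $(k-1)$-colorable, so $\ell_k\geq k/2$, and they proved that $\ell_k\leq (1+\varepsilon)k/2$ for each $\varepsilon>0$ and all sufficiently large $k$. In the other direction, a theorem of Hartel, Rauch and Rautenbach~\cite{HRR} on degenerate vertex cuts implies that $\ell_k\geq k/2+\Omega(\sqrt k)$. As far as we know, the value of $\ell_k$ has not been determined for any $k\geq 3$.

We will determine it for all but finitely many $k$. Put
\begin{equation}\label{eq:lambda}
\lambda_k=\min_{j\geq 1}\ \frac{\binom{k+j-1}{2}+k+(k-1)\lceil k/j\rceil}{k+j-1},
\end{equation}
where $j$ ranges over the integers. Our main result, Theorem~\ref{thm:main}, states that
\[
\ell_k=\lambda_k\quad\mbox{for all sufficiently large $k$.}
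\]
In particular $\ell_k=k/2+\sqrt{2k}+O(1)$. The inequality $\ell_k\leq\lambda_k$ holds for every $k$ (Theorem~\ref{thm:upper}). We have $\lambda_k=k$ for $k\leq 4$, in agreement with the known and conjectured values, but $\lambda_5=34/7$ and $\lambda_k<k$ for all $k\geq 5$. Our lower bound does not apply to small $k$, and the cases $k=3,4$ of the original conjecture remain open.

The examples which give the upper bound are built, like those in \cite{ABBFT}, from cliques of order slightly more than $k$ which are held in place by few edges. We attach all of these cliques to one large clique, in such a way that the edges leaving any one of them have distinct end-vertices in the large clique. For the lower bound we share the edges of a graph out among its vertices. The vertices which might receive too little are grouped into almost complete subgraphs, much as in the dense decompositions of Reed~\cite{R}. If one of these subgraphs receives too little in total, then we find about $\sqrt{2k}$ of its vertices whose neighborhood is $(k-1)$-colorable. The main difficulty is that an edge between two such subgraphs could be of use to both of them. Lemma~\ref{lem:free} deals with this by showing that such edges are of use to neither.

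We construct the examples in Section~\ref{sec:upper}. Section~\ref{sec:clusters} introduces the almost complete subgraphs, which we call clusters, and the rules for sharing out the edges. We analyze a cluster which receives too little in Section~\ref{sec:deficient}, and prove the main theorem in Section~\ref{sec:main}. Section~\ref{sec:close} lists some questions which are left open.

\section{Sparse graphs in which every cut contains a clique}\label{sec:upper}

A {\em clique} is a set of pairwise adjacent vertices. We use $d(v)$ for the degree of a vertex $v$ of $G=(V,E)$. For $A\subseteq V$, let $N(A)$ be the set of vertices in $V\sm A$ with a neighbor in $A$, and let $\chi(A)$ be the chromatic number of $G[A]$. Given a function $f$ on $A$, we put $f(A)=\sum_{v\in A}f(v)$.

We begin by estimating $\lambda_k$.

\begin{lemma}\label{lem:lambda}
(a) $k/2+\sqrt{2k}-1\leq\lambda_k\leq k/2+\sqrt{2k}+1/2$ for all $k\geq 1$.\\
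(b) $\lambda_k=k$ when $k\leq 4$, and $\lambda_k<k$ when $k\geq 5$.
\end{lemma}
\begin{proof}
Let $m=k+j-1$ and $h=\lceil k/j\rceil$. The $j$-th term in (\ref{eq:lambda}) is $q_j=(m-1)/2+h-(jh-k)/m$. Since $m\geq j$ and $jh\geq k$,
\[
\frac{k+j}{2}+\frac kj-1\ \leq\ q_j\ \leq\ \frac{k+j}{2}+\frac kj .
\]
The lower bound in (a) follows since $j/2+k/j\geq\sqrt{2k}$, and the upper bound follows by taking $j=\lceil\sqrt{2k}\,\rceil$.

We have $q_k=k$, and the left hand inequality gives $q_j\geq k$ whenever $(j-2)(j-k)\geq 0$. When $k\leq 4$ this leaves only the case $k=4$, $j=3$, in which $q_j=25/6$. When $k=5$ we have $q_3=34/7$. For $k\geq 6$, the inequality $q_3<k$ is equivalent to $2(k-1)\lceil k/3\rceil<(k-2)(k+1)$, and this holds because $\lceil k/3\rceil\leq (k+2)/3$.
\end{proof}

\begin{theorem}\label{thm:upper}
For each $k\geq 1$ there is a constant $c_k$ such that, for all sufficiently large $n$, there exists a graph with $n$ vertices and at most $\lambda_kn+c_k$ edges in which every vertex cut contains a clique of size $k$. Hence $\ell_k\leq\lambda_k$.
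\end{theorem}
\begin{proof}
Choose $j$ attaining the minimum in (\ref{eq:lambda}) and put $m=k+j-1$. Let $w_1,\dots,w_j$ be integers with sum $k$, each equal to $\lfloor k/j\rfloor$ or $\lceil k/j\rceil$, and let $w_i=\lceil k/j\rceil$ for $j<i\leq m$. Any $j$ of the numbers $w_i$ have sum at least $k$, and the sum of all of them is $\tau=k+(k-1)\lceil k/j\rceil$.

Take a clique $Z$ with $\tau\leq |Z|<\tau+m$ and $|Z|\equiv n \pmod m$, and choose disjoint sets $Z_1,\dots,Z_m\subseteq Z$ with $|Z_i|=w_i$. Construct $G$ by adding $(n-|Z|)/m$ disjoint copies of $K_m$ and joining the $i$-th vertex of each copy to all vertices of $Z_i$. Each copy contributes $\binom m2+\tau=\lambda_km$ edges, so $G$ has at most $\lambda_kn+\binom{\tau+m}{2}$ edges.

Suppose that $X\subseteq V(G)$ contains no clique of size $k$. Then each copy of $K_m$ has at least $j$ vertices outside $X$. Between them these vertices have at least $k$ neighbors in $Z$, and one of these neighbors is not in $X$. Hence $G-X$ is connected.
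\end{proof}

\section{Clusters and charges}\label{sec:clusters}

Put $\beta=10^{-4}$. Throughout this section and the next, we assume that $k$ is sufficiently large and that $G=(V,E)$ is a graph with more than $7k$ vertices and no $(k-1)$-colorable vertex cut. We write $\lambda$ for $\lambda_k$. All constants implicit in the symbols $O$, $\Omega$ and $\Theta$ are absolute. The assumption on $G$ tells us that
\begin{equation}\label{eq:cut}
\chi(N(A))\geq k\quad\mbox{whenever $A\neq\emptyset$ and $A\cup N(A)\neq V$.}
\end{equation}

\subsection{Strong edges}

A vertex is {\em low} if its degree is at most $(1+\beta)k$. An edge is {\em weak} if it has a low end-vertex and belongs to fewer than $k/4$ triangles, and otherwise it is {\em strong}. Let $\Gamma(v)$ be the set of vertices joined to $v$ by strong edges. We say that $v$ is {\em small} if $|\Gamma(v)|\leq(1+\beta)k$, and otherwise that it is {\em big}. Thus every low vertex is small.

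The second part of the next lemma is a standard observation about graphs whose order is close to their chromatic number.

\begin{lemma}\label{lem:clique}
Let $v\in V$. Then $|\Gamma(v)|\geq k$. Furthermore, if $|\Gamma(v)|\leq k+x$, then $v$ belongs to a clique of size at least $k+1-x$.
\end{lemma}
\begin{proof}
We first show that $\chi(N(v))\geq k$. This follows from (\ref{eq:cut}) if $v$ has a non-neighbor, and is clear if $G$ is complete. In the remaining case $N(v)=V-v$, and we may apply (\ref{eq:cut}) to a vertex which does have a non-neighbor to deduce that $\chi(V)\geq k+1$ and hence that $\chi(V-v)\geq k$.

It follows that $G[N(v)]$ has a subgraph with chromatic number $k$ and minimum degree at least $k-1$. Each edge from $v$ to this subgraph is in at least $k-1$ triangles. Hence $\chi(\Gamma(v))\geq k$, and in particular $|\Gamma(v)|\geq k$.

Let $Y=\Gamma(v)+v$ and choose a maximal family of disjoint non-adjacent pairs in $Y$. If there are $\nu$ pairs, then $k+1\leq\chi(Y)\leq |Y|-\nu$, so $\nu\leq x$. The unpaired vertices form a clique which contains $v$ and has size $|Y|-2\nu\geq k+1-\nu\geq k+1-x$.
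\end{proof}

\subsection{Clusters}

A clique is {\em good} if it has at least $(1-\beta)k$ vertices and at most $\beta k$ of them are big. All edges in a good clique are strong. Say that two good cliques are {\em related} if they have a small vertex $v$ in common. In this case both are contained in $\Gamma(v)+v$, so
\begin{equation}\label{eq:related}
\mbox{related good cliques have at least $(1-3\beta)k-1$ vertices in common.}
\end{equation}
A good clique has at most $(1+\beta)k+1$ vertices. Hence two good cliques which are related to a third have at least $(1-7\beta)k-3>\beta k$ vertices in common, and are related to each other. We therefore have an equivalence relation.

A {\em cluster} is the set of all small vertices in the cliques of one equivalence class. Distinct clusters are disjoint. A vertex is {\em clustered} if it belongs to a cluster, and otherwise it is {\em free}. A clustered vertex $v$ has at least $(1-2\beta)k-1$ strong edges to its own cluster, and so
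\begin{equation}\label{eq:fewfree}
\mbox{if $v$ is clustered, then $\Gamma(v)$ contains at most $4\beta k$ free vertices.}
\end{equation}
A {\em hub} is a free vertex with at least $2k$ free neighbors.

\subsection{Sharing out the edges}

Each edge divides one unit of charge between its end-vertices, using the first of the following rules which applies to it.
\begin{description}
\item[(R1)] If one end is clustered and the other is free, and either the edge is weak or the free end is a hub, then the clustered end receives $1$.
\item[(R2)] If the edge is strong, one end is small and the other is big, then the small end receives $1/2+\beta/4$ and the big end receives $1/2-\beta/4$.
\item[(R3)] Each end receives $1/2$.
\end{description}
Let $\ch(v)$ be the total charge received by $v$. Then $\ch(V)=|E|$. Note that a clustered vertex receives at least $1/2$ from every incident edge.

\begin{lemma}\label{lem:freecharge}
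Every free vertex $v$ satisfies $\ch(v)\geq\lambda$.
\end{lemma}
\begin{proof}
If $v$ is a hub, then the edges to its free neighbors give it at least $2k(1/2-\beta/4)$. Suppose $v$ is not a hub. Then (R1) applies to no strong edge at $v$. If $v$ is big, then $\ch(v)\geq(1+\beta)(1/2-\beta/4)k$. If $v$ is small, then Lemma~\ref{lem:clique} gives a clique of size at least $(1-\beta)k$ which contains $v$. This clique is not good since $v$ is free. Hence $\Gamma(v)$ contains more than $\beta k$ big vertices, and $\ch(v)\geq k/2+\beta^2k/4$. In each case the lemma follows because $\lambda=k/2+O(\sqrt k)$.
\end{proof}

\section{Deficient clusters}\label{sec:deficient}

We say that a cluster $R$ is {\em deficient} if $\ch(R)<\lambda|R|$. In this section we fix a deficient cluster $R$ and compare it with the copies of $K_m$ in the proof of Theorem~\ref{thm:upper}.

\subsection{A lower bound on the charge}

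We first show that $R$ is close to being a clique of size $k$.

\begin{lemma}\label{lem:structure}
There is a clique $K_0\subseteq R$ such that $|K_0|=k+O(\sqrt k)$, $|R\sm K_0|=O(\sqrt k)$, and every vertex of $R$ has at least $0.99k$ neighbors in $K_0$. In addition, there are $O(k^{3/2})$ edges between $R$ and $V\sm R$.
\end{lemma}
\begin{proof}
Choose $v_0\in R$ with $\ch(v_0)<\lambda$. Then $d(v_0)<2\lambda\leq k+3\sqrt k$, so Lemma~\ref{lem:clique} gives a clique $K$ with $v_0\in K$ and $|K|=k+O(\sqrt k)$. Each edge from $v_0$ to a big vertex of $K$ gives $v_0$ at least $1/2+\beta/4$. Since $d(v_0)\geq k$, there are $O(\sqrt k)$ such edges. Hence $K$ is good and $K_0=K\cap R$ has size $k+O(\sqrt k)$. Every vertex of $R$ has at least $0.99k$ neighbors in $K_0$ by (\ref{eq:related}).

Since $R$ is deficient,
\begin{equation}\label{eq:excess}
\sum_{v\in R}(d(v)-k)\leq 3\sqrt k\,|R|,
\end{equation}
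and every term in this sum is non-negative. It follows that $O(\sqrt k\,|R|)$ edges leave $K_0$. Thus $0.99k|R\sm K_0|\leq O(\sqrt k)(|K_0|+|R\sm K_0|)$, which gives $|R\sm K_0|=O(\sqrt k)$. Hence $O(k^{3/2})$ edges leave $K_0$ and, by (\ref{eq:excess}), $O(k^{3/2})$ edges are incident with $R\sm K_0$.
\end{proof}

By Lemma~\ref{lem:structure}, only $O(\sqrt k)$ vertices outside $R$ have at least $\beta k$ neighbors in $R$. We call such a vertex {\em exceptional} if it is a hub and has fewer than $0.9k$ neighbors in $R$. Let $P$ be the set of those which are not exceptional, and put $Q=R\cup P$. Then $|Q\sm K_0|=O(\sqrt k)$, and
\begin{equation}\label{eq:outside}
\mbox{each non-exceptional vertex outside $Q$ has fewer than $2\beta k$ neighbors in $Q$.}
\end{equation}

We next partition $Q$ into independent sets of size one or two. First pair each vertex of $P$ which has fewer than $0.9k$ neighbors in $R$ with a non-neighbor in $K_0$, using distinct vertices of $K_0$. Then extend these pairs to a maximal family of disjoint non-adjacent pairs in $Q$. The unpaired vertices form a clique. Let $R_0$ be the set of unpaired vertices of $R$ which have fewer than $\beta k/2$ neighbors outside $Q$. The pairs, together with the singletons formed by the unpaired vertices of $Q\sm R_0$, will be called {\em special classes}. Let $t$ be the number of special classes and put
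\[
r=|R_0|,\qquad m=r+t,\qquad j=m-k+1.
\]
Every pair contains a vertex of $Q\sm K_0$, and only $O(\sqrt k)$ vertices of $R$ have $\beta k/2$ or more neighbors outside $R$. Hence $t=O(\sqrt k)$, $|Q\sm R_0|=O(\sqrt k)$, and both $r$ and $m$ are $k+O(\sqrt k)$.

For $v\in R_0$, let $a(v)$ and $b(v)$ be the numbers of free and clustered neighbors of $v$ outside $Q$, respectively, and define the {\em weight} of $v$ to be the integer
\[
w(v)=a(v)+\lfloor b(v)/2\rfloor .
\]
For a special class $C$, let $g(C)$ be the total charge which $R$ receives from the edges between $C$ and $R_0\cup(V\sm Q)$. Define the {\em surplus} of $C$ by
\[
\sigma_C=g(C)-\lambda|C\cap R|-\left(\frac{m+r-1}{2}-\lambda\right),
\]
and let $\sigma$ be the sum of the surpluses of the special classes.

\begin{lemma}\label{lem:count}
(a) $\binom m2-\lambda m+\sigma+w(R_0)<0$.\\
(b) Every special class $C$ has $\sigma_C\geq\beta k/5$.\\
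(c) Suppose a special class $C$ contains a hub. If $|C|=2$, then $\sigma_C\geq 0.8k$. If $|C|=1$, then $g(C)=r$ and $\sigma_C=k/2+O(\sqrt k)$.
\end{lemma}
\begin{proof}
Each $v\in R_0$ is low, since $d(v)\leq |Q|+\beta k/2$. If $u\notin Q$ is a neighbor of $v$ and is not a hub, then $u$ and $v$ have fewer than $3\beta k$ common neighbors by (\ref{eq:outside}), so $uv$ is weak. Hence (R1) applies to every edge from $v$ to a free vertex outside $Q$, and $v$ receives at least $w(v)$ from its edges to $V\sm Q$. Since $R_0$ is a clique,
\[
0>\ch(R)-\lambda|R|\geq\binom r2-\lambda r+\sum_C\bigl(g(C)-\lambda|C\cap R|\bigr)+w(R_0).
\]
This gives (a), because $\binom m2-\binom r2=t(m+r-1)/2$.

To prove (b) and (c), put $g'(C)=g(C)-\lambda|C\cap R|$, so that $\sigma_C=g'(C)-k/2+O(\sqrt k)$. The cluster $R$ receives $1$ from each edge inside $R$, and at least $1/2$ from each edge which leaves $R$. There are four kinds of special class.
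\begin{itemize}
\item $C=\{u\}$ with $u\in R$. Then $u$ is adjacent to all of $R_0$ and to at least $\beta k/2$ vertices outside $Q$, so $g'(C)\geq r+\beta k/4-\lambda$.
\item $C=\{u\}$ with $u\in P$. Then $R_0+u$ is a good clique which meets $R$. Since $u\notin R$, the vertex $u$ is big and $g'(C)\geq(1/2+\beta/4)r$. If $u$ is a hub, then $g'(C)=g(C)=r$.
\item $C$ consists of a vertex of $K_0$ and a vertex of $P$ with fewer than $0.9k$ neighbors in $R$. Then $C$ contains no hub, and $g'(C)\geq k-\lambda+\beta k/2-O(\sqrt k)$.
\item $C$ is any other pair. Up to an error of $O(\sqrt k)$, a vertex of $C$ contributes at least $0.49k$ to $g'(C)$ if it is in $R$, at least $0.45k$ if it is in $P$, and at least $0.9k$ if it is a hub.
\end{itemize}
In each case $g'(C)\geq k/2+\beta k/4-O(\sqrt k)$, which gives (b). Part (c) follows from the second and fourth cases.
\end{proof}

\subsection{A coloring lemma}

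For $A\subseteq R_0$, put $T(A)=N(A)\sm Q$. Starting from $T=T(A)$, repeatedly delete from $T$ a vertex which has fewer than $k-1$ neighbors in $Q\cup T$. Let $T^*(A)$ be the set which remains when no more deletions are possible. By (\ref{eq:outside}),
\begin{equation}\label{eq:core}
\mbox{each non-exceptional vertex of $T^*(A)$ has at least $0.99k$ neighbors in $T^*(A)$.}
\end{equation}
Let $z(A)$ be the number of special classes $C$ with $|N(C)\cap T^*(A)|>0.7k$.

\begin{lemma}\label{lem:color}
Suppose $A\subseteq R_0$, $|A|\geq\max\{j,1\}$ and $|T(A)|\leq 5k$. Then $|T^*(A)|\geq k-z(A)\geq k-t$.
\end{lemma}
\begin{proof}
Suppose to the contrary that $|T^*(A)|\leq k-1-z(A)$. Since $m-|A|\leq k-1$, we can color $Q\sm A$ from a palette of $k-1$ colors by giving distinct colors to the special classes and to the vertices of $R_0\sm A$. Discard the colors of the classes counted by $z(A)$, and say that a remaining color is {\em available} at $u\in T^*(A)$ if it is used on no neighbor of $u$ in $Q\sm A$.

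We will use Hall's theorem to give the vertices of $T^*(A)$ distinct available colors. Let $S$ be a nonempty subset of $T^*(A)$. If all vertices of $S$ are exceptional, then $|S|=O(\sqrt k)$, and at least $k-1-t-0.9k\geq|S|$ colors are available at each of them. If $S$ contains a non-exceptional vertex and $|S|\leq 0.8k$, then at least $k-1-t-2\beta k\geq|S|$ colors are available at this vertex. Finally, each remaining color is unavailable at no more than $0.7k$ vertices of $T^*(A)$. So if $|S|>0.8k$, then each of the $k-1-z(A)\geq |S|$ remaining colors is available at some vertex of $S$. Thus Hall's condition holds.

We can now color the vertices of $T(A)\sm T^*(A)$ greedily, in the reverse of the order in which they were deleted. Hence $\chi(N(A))\leq k-1$. This contradicts (\ref{eq:cut}), since $|A\cup N(A)|\leq|Q|+5k<|V|$.
\end{proof}

Our first application determines the order of magnitude of $j$.

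\begin{lemma}\label{lem:j}
The integer $j$ is positive and $j=\Theta(\sqrt k)$.
\end{lemma}
\begin{proof}
We have already seen that $j=O(\sqrt k)$. By Lemma~\ref{lem:structure}, there is an absolute constant $c\geq 1$ such that at least half of the vertices of $R_0$ have at most $c\sqrt k$ neighbors outside $Q$. If $j\leq\sqrt k/(2c)$, then a set $A$ of $\max\{j,1\}$ such vertices has $|T(A)|\leq k/2$, contrary to Lemma~\ref{lem:color}.
\end{proof}

For integers $x$ and $y$, let
\[
\Phi(x,y)=\binom x2+k+(k-1)y-\lambda x .
\]
The definition of $\lambda$ gives
\begin{equation}\label{eq:Phi}
\Phi(x,y)\geq 0\quad\mbox{whenever $x\geq k$ and $(x-k+1)y\geq k$.}
\end{equation}
Put $h=\lceil k/j\rceil$. Then $\Phi(m,h)\geq 0$, and Lemma~\ref{lem:count}(a) implies that
\begin{equation}\label{eq:W}
w(R_0)<k+(k-1)h-\sigma .
\end{equation}

\subsection{Edges to other clusters}

Call a vertex $v\in R_0$ {\em modest} if $w(v)\leq 1.01k/j$. There are at least $2j$ modest vertices, since otherwise Lemma~\ref{lem:j} would give $w(R_0)\geq 1.01(r-2j)k/j>k+(k-1)h$, contrary to (\ref{eq:W}). We will show that, for a set of modest vertices of small total weight, the neighbors in other clusters play no part in Lemma~\ref{lem:color}. The reason is that a random set of about $j$ modest vertices misses a constant proportion of every other cluster.

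\begin{lemma}\label{lem:free}
Let $A$ be a set of $j$ modest vertices with $w(A)\leq k-1$. Then $|T(A)|\leq 5k$ and every vertex of $T^*(A)$ is free.
\end{lemma}
\begin{proof}
The definition of $w$ gives
\begin{equation}\label{eq:ab}
a(A)+b(A)/2\leq w(A)+j/2\leq 1.01k,
\end{equation}
and hence $|T(A)|\leq a(A)+b(A)\leq 2.02k$.

\begin{claim}\label{claim:b}
$b(A)\leq 0.9k$.
\end{claim}
\begin{proof}
Suppose not. Then $a(A)\leq 0.56k$ by (\ref{eq:ab}). Choose a set $B$ of $j$ modest vertices which is disjoint from $A$. We have $a(B)\leq w(B)\leq 1.01k$ and $a(B)+b(B)\leq 2w(B)+j$, so at most $4.1k$ edges join $A\cup B$ to $V\sm Q$.

Form a random set $A'$ by including each vertex of $A\cup B$ independently with probability $0.55$. Then $\mathbb E|A'|=1.1j$ and $\mathbb E\,a(A')\leq 0.87k$. For $y\notin Q$, let $n_y$ be the number of neighbors of $y$ in $A\cup B$. If $u$ is a small vertex then, by the concavity of $x\mapsto 1-0.45^x$,
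\[
\mathbb E|\Gamma(u)\cap T(A')|=\sum_{y\in\Gamma(u)\sm Q}(1-0.45^{n_y})\leq(1+\beta)k\,(1-0.45^{4.1})<0.97k .
\]

We now use the bounded differences inequality~\cite{M}: if $f$ is a function of $N$ independent random variables, and changing one variable changes $f$ by at most $D$, then $|f-\mathbb Ef|\geq x$ has probability at most $2\exp(-2x^2/(ND^2))$. Here $N=2j=\Theta(\sqrt k)$. We may take $D=1$ for $|A'|$, and $D=O(\sqrt k)$ for $a(A')$ and $|\Gamma(u)\cap T(A')|$. Hence each of the at most $4.1k+2$ inequalities
\[
|A'|\geq j,\qquad a(A')\leq 0.9k,\qquad |\Gamma(u)\cap T(A')|\leq 0.98k\quad(\mbox{$u\in T(A\cup B)$ small})
\]
fails with probability $\exp(-\Omega(\sqrt k))$. We can therefore fix a set $A'$ which satisfies all of them.

A low vertex is small, is not exceptional, and is incident with at most $\beta k$ weak edges by Lemma~\ref{lem:clique}. So each low vertex of $T(A')$ has at most $(0.98+\beta)k$ neighbors in $T(A')$, and (\ref{eq:core}) tells us that $T^*(A')$ contains no low vertex. Hence every edge of $G[T^*(A')]$ is strong. Clustered vertices are also small and non-exceptional, so a second application of (\ref{eq:core}) shows that $T^*(A')$ contains no clustered vertex. This gives $|T^*(A')|\leq a(A')\leq 0.9k$, which contradicts Lemma~\ref{lem:color}.
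\end{proof}

Claim~\ref{claim:b} and (\ref{eq:ab}) imply that $|T(A)|\leq 1.46k$. By (\ref{eq:core}), any two non-exceptional vertices of $T^*(A)$ have at least $0.52k$ common neighbors, so every edge between two such vertices is strong. Suppose some $u\in T^*(A)$ is clustered. Then $|\Gamma(u)\cap T^*(A)|\geq 0.99k-O(\sqrt k)$, and (\ref{eq:fewfree}) implies that $T^*(A)$ contains at least $0.98k$ clustered vertices. This contradicts Claim~\ref{claim:b}.
\end{proof}

\section{The density threshold}\label{sec:main}

We can now show that the examples of Section~\ref{sec:upper} have the least possible density.

\begin{theorem}\label{thm:main}
Let $k$ be a sufficiently large integer. Then every graph with $n>7k$ vertices and fewer than $\lambda_kn$ edges has a $(k-1)$-colorable vertex cut. Hence $\ell_k=\lambda_k$.
\end{theorem}
\begin{proof}
The second assertion follows from the first and Theorem~\ref{thm:upper}. Suppose that $G=(V,E)$ is a counterexample to the first assertion. Then $\ch(V)=|E|<\lambda|V|$, and Lemma~\ref{lem:freecharge} implies that $G$ has a deficient cluster $R$. We adopt the notation of Section~\ref{sec:deficient}.

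Let $A_0$ be a set of $j$ vertices of $R_0$ of least total weight. Its vertices are modest. If $w(A_0)\leq k-1$, then Lemmas~\ref{lem:color} and~\ref{lem:free} give $k-t\leq|T^*(A_0)|\leq a(A_0)\leq w(A_0)$. Hence $w(A_0)\geq k-t$ in all cases. Since weights are integers, every vertex of $R_0\sm A_0$ has weight at least
\[
h'=\lceil(k-t)/j\rceil=\Theta(\sqrt k).
\]
There are $r-j=k-1-t$ such vertices, so
\begin{equation}\label{eq:Wlower}
w(R_0)\geq k-t+(k-1-t)h'.
\end{equation}
Substituting this into Lemma~\ref{lem:count}(a), we obtain
\begin{equation}\label{eq:key}
\Phi(m,h')+\sigma-t(h'+1)<0.
\end{equation}

\begin{claim}\label{claim:t}
We have $t\geq 1$, $t=O(1)$ and $\sigma\leq k/2+O(\sqrt k)$.
\end{claim}
\begin{proof}
If $t=0$, then $\sigma=0$ and $h'=h$, and (\ref{eq:key}) contradicts (\ref{eq:Phi}). Hence $t\geq 1$.

Let $i=\lceil t/h'\rceil$. Then $i=O(1)$ and $(j+i)h'\geq k$, so (\ref{eq:Phi}) gives
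\[
0\leq\Phi(m+i,h')=\Phi(m,h')+ik/2+O(\sqrt k).
\]
Combining this with (\ref{eq:key}), the inequality $i\leq 1+t/h'$ and Lemma~\ref{lem:count}(b), we find that
\[
t\beta k/5\leq\sigma\leq k/2+O(t\sqrt k).
\]
This implies that $t=O(1)$, and then that $\sigma\leq k/2+O(\sqrt k)$.
\end{proof}

\begin{claim}\label{claim:hub}
No vertex of $P$ is a hub.
\end{claim}
\begin{proof}
Suppose $u\in P$ is a hub. By Claim~\ref{claim:t} and Lemma~\ref{lem:count}(b),(c), the only special class is $C=\{u\}$. Hence $t=1$, $m=r+1$ and $\sigma=r-(r-\lambda)=\lambda$.

Since $(j+1)h'\geq k$, we have $0\leq\Phi(m+1,h')=\Phi(m,h')+m-\lambda$. Together with (\ref{eq:key}), this gives
\[
2\lambda<m+h'+1.
\]
On the other hand, $r=k+j-2$ and $jh'\leq k-1+j$, so (\ref{eq:Wlower}) implies that $w(R_0)\geq rh'-j\geq r(h'-1)$. Lemma~\ref{lem:count}(a) now gives $r(m/2-\lambda+h'-1)<0$, and hence
\[
2\lambda>m+2h'-2.
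\]
The two displayed inequalities imply that $h'<3$. This is impossible because $h'=\Theta(\sqrt k)$.
\end{proof}

Let $L$ be the set of vertices of $R_0$ of weight at most $h-1$. We have $t<j$ by Claim~\ref{claim:t}, so $h'\geq h-1$. Thus the vertices of $R_0\sm A_0$ have weight at least $h-1$, and those which are not in $L$ have weight at least $h$. This gives $w(R_0)\geq k-t+(k-1-t)h-|L|$. We may now use (\ref{eq:W}), Claim~\ref{claim:t} and Lemma~\ref{lem:count}(b) to deduce that
\[
|L|>\sigma-t(h+1)\geq\beta k/6 .
\]
The vertices of $L$ are modest, and any $j$ of them have total weight at most $j(h-1)\leq k-1$. Hence Lemmas~\ref{lem:color} and~\ref{lem:free} apply to every $j$-element subset of $L$.

\begin{claim}\label{claim:spread}
Each free vertex outside $Q$ has at most $t$ neighbors in $L$.
\end{claim}
\begin{proof}
Otherwise we can choose a $j$-element set $A\subseteq L$ containing $t+1$ neighbors of such a vertex. Then $T(A)$ has at most $a(A)-t\leq k-1-t$ free vertices. Lemma~\ref{lem:free} gives $|T^*(A)|\leq k-1-t$, which contradicts Lemma~\ref{lem:color}.
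\end{proof}

Let $U$ be the set of free vertices outside $Q$ which are adjacent to a free vertex of $P$. Since $|P|\leq 2t$, Claims~\ref{claim:t} and~\ref{claim:hub} give $|U|\leq 4tk=O(k)$. By Claim~\ref{claim:spread}, there are $O(k)$ edges between $L$ and $U$. As $|L|\geq\beta k/6$, we can choose a $j$-element set $A\subseteq L$ with
\begin{equation}\label{eq:U}
|T(A)\cap U|=O(\sqrt k).
\end{equation}
By Lemma~\ref{lem:free}, the set $T^*(A)$ consists of at most $k-1$ free vertices. Lemma~\ref{lem:color} now tells us that $z(A)\geq 1$. Hence some vertex $u$ in a special class has more than $0.35k$ neighbors in $T^*(A)$.

If $u$ is free, then $u\in P$ and all these neighbors are in $U$, contrary to (\ref{eq:U}). Hence $u$ is clustered. By (\ref{eq:core}), each non-exceptional vertex of $T^*(A)$ is adjacent to all but at most $0.01k$ vertices of $T^*(A)$, and so has at least $0.34k$ neighbors in common with $u$. It follows that $u$ is joined by strong edges to at least $0.35k-O(\sqrt k)$ free vertices. This contradicts (\ref{eq:fewfree}), and the theorem follows.
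\end{proof}

\section{Problems and Remarks}\label{sec:close}

\begin{enumerate}
\item Our proof needs $k$ to be very large, and we have not tried to estimate how large. Formula (\ref{eq:lambda}) also gives the correct value of $\ell_k$ for $k=1,2$ and the conjectured value for $k=3$, so the following seems to be the natural replacement for the conjecture that $\ell_k=k$.

\begin{conjecture}\label{conj:all}
$\ell_k=\lambda_k$ for all $k\geq 1$.
\end{conjecture}

The first open cases assert that $\ell_3=3$, $\ell_4=4$ and $\ell_5=34/7$.

\item Every vertex cut of the graphs in Theorem~\ref{thm:upper} contains a copy of $K_k$. Hence, for large $k$, the density threshold is still $\lambda_k$ if we ask only for a $K_k$-free vertex cut. This version of Conjecture~\ref{conj:all} may be easier for small $k$. When $k=3$ it asks for a triangle-free vertex cut.

\item For each fixed large $k$, Theorems~\ref{thm:upper} and~\ref{thm:main} determine the minimum number of edges in an $n$-vertex graph with no $(k-1)$-colorable vertex cut up to an additive constant which depends only on $k$. It would be interesting to find this minimum exactly when $n$ is large, and to decide whether the extremal graphs must resemble those of Section~\ref{sec:upper}.
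\end{enumerate}

\begin{thebibliography}{9}

\bibitem{ABBFT}
G.~Aubian, M.~Bonamy, R.~Bourneuf, O.~Fontaine and S.~Thomass\'e,
\emph{On cuts of small chromatic number in sparse graphs}, arXiv preprint, 2025.

\bibitem{Bog}
I.~I.~Bogdanov, E.~Neustroeva, G.~Sokolov, A.~Volostnov, N.~Russkin and V.~Voronov,
\emph{On forest and bipartite cuts in sparse graphs}, arXiv preprint, 2025.

\bibitem{Bot}
F.~Botler, Y.~S.~Couto, C.~G.~Fernandes, E.~F.~de Figueiredo, R.~G\'omez, V.~F.~dos Santos and C.~M.~Sato,
\emph{Extremal problems on forest cuts and acyclic neighborhoods in sparse graphs}, arXiv preprint, 2024.

\bibitem{CY}
G.~Chen and X.~Yu,
\emph{A note on fragile graphs}, Discrete Math. \textbf{249} (2002), 41--43.

\bibitem{CRR}
V.~Chernyshev, J.~Rauch and D.~Rautenbach,
\emph{Forest cuts in sparse graphs}, Discrete Math. \textbf{348} (2025).

\bibitem{HRR}
T.~Hartel, J.~Rauch and D.~Rautenbach,
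\emph{Degenerate vertex cuts in sparse graphs}, arXiv preprint, 2025.

\bibitem{M}
C.~McDiarmid,
\emph{On the method of bounded differences}, Surveys in Combinatorics 1989, London Math. Soc. Lecture Note Ser. 141, Cambridge University Press, 1989, 148--188.

\bibitem{NVV}
A.~Neopryatnaya, V.~Verdenko and V.~Voronov,
\emph{Edge cuts of bounded degree in sparse graphs}, arXiv:2611.26556, 2026.

\bibitem{R}
B.~Reed,
\emph{$\omega$, $\Delta$, and $\chi$}, J. Graph Theory \textbf{27} (1998), 177--212.

\end{thebibliography}

\end{document}
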